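\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{algorithm,algpseudocode,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\BVW}{\BV_{W}}
\newcommand{\BVC}{\BV_{[W]}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}^{d-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sa}{\mathsf{a}}

\title{Global Optimality from Domain Decomposition for\\
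Integer Optimal Control with Total Variation Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Domain decomposition speeds up integer optimal control with total variation
regularization, but its known guarantees stop at stationarity. We prove global
guarantees for tracking problems governed by linear elliptic equations in two
and three dimensions. If $\alpha$ is the regularization weight, the convex
relaxation leaves a gap of worst-case order $\alpha^{4/5}$. We show that patches
of side $R\alpha^{1/5}$ reduce the gap to $CR^{-\gamma}\alpha^{4/5}$, where $C$
and $\gamma>0$ depend neither on $\alpha$ nor on the target.

First, every control that cannot be improved on any $d+2$ patches is globally
optimal up to this error. Patch descent reaches such a control after polynomially
many steps in $1/\alpha$, in any order and from any starting point. Second, one
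convex solve and one parallel sweep of independent patch problems produce a
control and a lower bound on the optimal value that differ by at most this
error. The proofs rest on a screening estimate for arbitrary bounded sources,
which we derive from a Rellich inequality for landscape functions.
\end{abstract}

\section{Introduction}
Fix a bounded Lipschitz domain $\Omega\subset\R^d$ with $d\in\{2,3\}$, a finite set
$W=\{w_1<\dots<w_M\}\subset\Z$, and $\alpha\in(0,1]$. Our subject is the global
solution of
\begin{equation}\label{eq:p}\tag{P}
\min_{w}\ J(w)\coloneqq F(w)+\alpha\TV(w)
\quad\text{s.t.}\quad w(x)\in W\text{ for a.e.\ }x\in\Omega .
\end{equation}
Here $F(w)=\frac12\|Sw-u_d\|_{L^2(\Omega)}^2$, the target $u_d\in L^2(\Omega)$ is
arbitrary, and $S$ solves a linear elliptic equation of second order. We write
$J^*$ for the optimal value.

Trust-region methods for \eqref{eq:p} were developed, for more general $F$, in
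\cite{LM22,MS23}. Their subproblems are integer programs that become very
expensive on fine meshes \cite{MS25}. Baraldi and Manns \cite{BM} therefore restrict
the subproblems to patches. They prove that stationarity is equivalent to
stationarity on all patches and that greedy patch updates converge to stationary
points. A randomized variant is analyzed in \cite{BMMS}. In the experiments of
\cite{BM}, the restriction to patches hardly changes the final objective value.
Stationarity cannot account for such behavior, because every constant control is
stationary. This leaves two questions. How far from $J^*$ can a control be if it
cannot be improved on patches? And how large do the patches have to be?

Two other approaches give global information. Rounding a relaxed control
approximates the optimal tracking term arbitrarily well \cite{SBD,MK}, at the price
of a total variation that grows as the rounding grid is refined. Switching cost aware
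rounding \cite{BHKM} minimizes this price within a prescribed rounding error, which
is different from minimizing $J$. McCormick relaxations \cite{LM25,PM} give lower
bounds when the state equation is bilinear. For a linear state equation they have
nothing to convexify, and the gap caused by integrality remains.

The analytical results closest to ours concern pattern formation. Alberti, Choksi,
and Otto \cite{ACO} study the perimeter plus the squared $H^{-1}$-distance to a
constant. They show that free and no-flux boundary conditions give almost the same
minimal energy on large cubes. Bellova, Julia, and Otto \cite{BJO} do the same for
surface charges. We follow their strategy of comparing two boundary conditions.
Their screening constructions cancel the field near the boundary by adding charge of
either sign. For \eqref{eq:p} this freedom is missing: the relaxed control may attain
its bounds on an irregular set, and the adjoint state may make changes
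prohibitively expensive.

\subsection{Contribution}
An oscillation of period $r$ contributes about $\alpha/r$ to the penalty and
$r^4$ to the tracking term. These balance at the length
\[ \ell\coloneqq\alpha^{1/5}, \]
where both equal $\alpha^{4/5}$. The latter is the worst-case order of the gap between
\eqref{eq:p} and its convex relaxation. We use patches of side $R\ell$ and prove the
following, with constants independent of $\alpha$ and $u_d$.
\begin{enumerate}[label=(\roman*)]
\item A control that cannot be improved on any $d+2$ patches satisfies
$J(w)\le J^*+CR^{-\gamma}\alpha^{4/5}$ (Theorem~\ref{thm:local}).
\item After one convex solve, independent patch problems yield a control and a
certified lower bound on $J^*$ whose gap is at most $CR^{-\gamma}\alpha^{4/5}$
(Theorem~\ref{thm:sweep}).
\item For a slightly weaker guarantee, the integer subproblems can be replaced by
convex problems and rounding. For fixed $R$, the number of convex problems is
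linear in the number of patches (Corollary~\ref{cor:convex}).
\item The length $\ell$ is sharp. On patches of side $H\ll\ell$, a control as in (i)
can miss $J^*$ by a multiple of $\alpha/H\gg\alpha^{4/5}$
(Proposition~\ref{prp:small}).
\end{enumerate}
Thus the number of oscillations per patch depends only on the desired accuracy, while
their number in $\Omega$ can grow like $\alpha^{-d/5}$. If the unregularized relaxed
control is fractional on a set of positive measure, then for small $\alpha$ these
bounds give the relative error $O(R^{-\gamma})$, even after the relaxed optimal value
is subtracted from $J$ (Proposition~\ref{prp:singular}). To our knowledge, they are
the first global guarantees for a decomposition method for \eqref{eq:p}.

Statement (i) resembles local search approximation schemes in computational geometry
\cite{MR}. The difference is that the interaction between two changes of the control
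need not decay with their distance. Our main tool against this is
Proposition~\ref{prp:screen}: every bounded source can be screened by merely
\emph{deleting} a small part of it.

We work in function space and count subproblems, not arithmetic operations.
Statement (i) concerns the true objective on patches, so it does not apply to
arbitrary limit points of the linearized method of \cite{BM}. Bilinear state
equations are not covered. The exponent $\gamma$ from our proof is small, and we do
not claim that it is optimal.

\subsection{Structure of the remainder}
Section~\ref{sec:notation} fixes the setting. Section~\ref{sec:relation} states the
two main theorems, and Section~\ref{sec:alg} gives the resulting algorithms.
Section~\ref{sec:screen} establishes the screening estimate, from which
Section~\ref{sec:analysis} derives the theorems. Section~\ref{sec:sharp} treats
sharpness. Appendix~\ref{sec:aux} contains three lemmas on cutting and rounding.

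\section{Notation}\label{sec:notation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$,
and $\|\cdot\|_1$ for the norm of $L^1$. Further, $\chi_E$ is the indicator of $E$,
$v^\pm=\max\{\pm v,0\}$, and $\omega=w_M-w_1$. Sources are extended by zero. For open
$U$, let $\TV_U(y)=|Dy|(U)$. The sets $\BVW(U)$ and $\BVC(U)$ consist of the functions
in $\BV(U)$ with values in $W$ and in $[w_1,w_M]$, respectively.

\begin{assumption}\label{ass:A}
The operator $\A p=-\sa:\nabla^2p+\mathsf b\cdot\nabla p+\mathsf c\,p$ has bounded
Lipschitz coefficients on $\R^d$, and $\sa$ is symmetric and uniformly positive
definite. It maps $X\coloneqq H^2(\Omega)\cap H^1_0(\Omega)$ bijectively onto
$L^2(\Omega)$. The operator $S$ is defined by $(Sf,\A p)=(f,p)$ for all $p\in X$.
\end{assumption}

This assumption is in force throughout. The operator $\A$ is the adjoint of the state
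operator. Bijectivity holds, for instance, if $\mathsf c\ge0$ and $\Omega$ is convex or
of class $C^{1,1}$ \cite{Gri}. Positive constants $c,C,R_0,\gamma$ depend only on
$\Omega$, $\A$, and $W$.

We use the coarea formula and two further standard facts \cite[Chapter 3]{AFP}.
The total variation is submodular:
\begin{equation}\label{eq:submod}
\TV_U(y\vee z)+\TV_U(y\wedge z)\le\TV_U(y)+\TV_U(z).
\end{equation}
If $\Sigma$ is a finite union of compact pieces of hyperplanes and spheres, then gluing
finitely many functions of $\BVC(U)$ along $\Sigma$ gives a function in $\BVC(U)$, and
\begin{equation}\label{eq:glue}
|Dy|(\Sigma\cap U)\le\omega\,\Ha(\Sigma)\qquad\text{for all }y\in\BVC(U).
\end{equation}

With $\Lambda^w(y)\coloneqq(\nabla F(w),y)+\alpha\TV(y)$, we have
\begin{equation}\label{eq:expand}
J(y)-J(w)=\Lambda^w(y)-\Lambda^w(w)+\tfrac12\|S(y-w)\|^2 .
\end{equation}
Let $\tilde w$ solve the convex relaxation
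\begin{equation}\label{eq:r}\tag{R}
\tilde J\coloneqq\min\{J(y)\mid y\in\BVC(\Omega)\}.
\end{equation}
By first-order optimality, $\tilde w$ minimizes $\Lambda^{\tilde w}$ on $\BVC(\Omega)$.
Hence
\begin{equation}\label{eq:growth}
\tfrac12\|S(y-\tilde w)\|^2\le J(y)-\tilde J\qquad\text{for all }y\in\BVC(\Omega).
\end{equation}
Finally, $F^*$ is the minimum of $F$ over all measurable functions with values in
$[w_1,w_M]$.

\paragraph{Rescaled variables.}
Put $L=1/\ell$. We divide lengths by $\ell$, states by $\ell^2$, and objective values
by $\ell^{d+4}$, and keep all symbols. This turns $\alpha$ into $1$ and the objective
value $\alpha^{4/5}$ into $L^d$. The operator becomes
\[ \A p=-\sa:\nabla^2p+L^{-1}\mathsf b\cdot\nabla p+L^{-2}\mathsf c\,p, \]
with bounded, $(C/L)$-Lipschitz coefficients. Every $p\in X$ has an extension to
$\R^d$ with
\begin{equation}\label{eq:reg}
\|\nabla^2p\|+L^{-1}\|\nabla p\|+L^{-2}\|p\|\le C\|\A p\|_{L^2(\Omega)} .
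\end{equation}
For $s\le CL$, the $s$-neighborhood of $\partial\Omega$ has volume at most $CsL^{d-1}$.
Lemma~\ref{lem:bracket}, Sections~\ref{sec:screen} and~\ref{sec:analysis}, and the
appendix use these variables.

\section{Relation of Global Optimality for (P) to Patch Problems}\label{sec:relation}
The \emph{patches} are the open cubes $Q$ of a grid of side $H=R\ell$ that meet $\Omega$.
A patch is \emph{interior} if $Q\subset\Omega$.

\subsubsection*{Patch-optimality for (P)}
\begin{definition}[Patch-optimality]\label{dfn:opt}
A control $w\in\BVW(\Omega)$ is \emph{patch-optimal} if $J(y)\ge J(w)-\alpha\ell^d$ for
every $y\in\BVW(\Omega)$ that agrees with $w$ a.e.\ outside at most $d+2$ patches.
\end{definition}

\begin{theorem}\label{thm:local}
There are $C,R_0,\gamma>0$ such that, for $R_0\le R\le\ell^{-1/2}$, every
patch-optimal control satisfies
\[ J(w)\le J^*+CR^{-\gamma}\alpha^{4/5}. \]
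\end{theorem}

In particular, the bound holds for every $w$ that minimizes $J$ among the feasible
controls within $L^1$-distance $(d+2)\omega R^d\alpha^{d/5}$ of $w$. It also holds
for any family of larger or overlapping subdomains, provided that each set $Q\cap\Omega$
lies in one of them.

\subsubsection*{Patch bounds for (P)}
Let $\sa_Q$ be the value of $\sa$ at the center of $Q$, and set
\[ q_Q(p,\varphi)\coloneqq\int_Q\tr(\sa_Q\nabla^2p\;\sa_Q\nabla^2\varphi),
\qquad q_Q(p)\coloneqq q_Q(p,p). \]
Then $q_Q(p)$ is comparable to $\|\nabla^2p\|_{L^2(Q)}^2$. We localize the identity
$\|Sf\|^2=\sup_{p\in X}\{2(f,p)-\|\A p\|^2\}$ in two ways:
\[
N_Q(f)\coloneqq\sup_{p\in H^2_0(Q\cap\Omega)}\{2(f,p)-\|\A p\|^2\},\qquad
D_Q(f)\coloneqq\sup_{p\in H^2(Q)}\{2(f,p)-q_Q(p)\}.
\]
Their square roots are dual seminorms, the second possibly infinite. The value $N_Q(f)$
is the least squared norm of a state with source $f$ on $Q\cap\Omega$ when no boundary
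condition is imposed. The value $D_Q(f)$ is finite only if $f$ is orthogonal on $Q$ to
all affine functions.

With $\Lambda_Q(y)\coloneqq\int_{Q\cap\Omega}\nabla F(\tilde w)\,y+\alpha\TV_{Q\cap\Omega}(y)$,
the two patch objectives are
\[
J^N_Q(y)\coloneqq\Lambda_Q(y)+\tfrac12N_Q(y-\tilde w),\qquad
J^D_Q(y)\coloneqq\Lambda_Q(y)+\tfrac12D_Q(y-\tilde w).
\]
Both attain a finite minimum on $\BVW(Q\cap\Omega)$, by Lemma~\ref{lem:round} and the
direct method. Let $n_Q$ be the minimum of $J^N_Q$ on this set, and let $w_Q$ be a
minimizer of $J^D_Q$. Define
\begin{equation}\label{eq:outputs}
w_H\coloneqq\sum_Q\chi_Qw_Q,\qquad
\underline J\coloneqq F(\tilde w)-(\nabla F(\tilde w),\tilde w)+\sum_Qn_Q .
\end{equation}

\begin{theorem}\label{thm:sweep}
There are $C,R_0,\gamma>0$ such that, for $R_0\le R\le\ell^{-1/2}$,
\[ \underline J\le J^*\le J(w_H)\le\underline J+CR^{-\gamma}\alpha^{4/5}. \]
\end{theorem}

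Both proofs need the following comparison. It says that the tracking term is local
whenever its two localizations nearly agree.

\begin{lemma}\label{lem:bracket}
In rescaled variables, let $1\le R\le\sqrt L$ and $f\in L^2(\Omega)$.
\begin{enumerate}[label=(\alph*)]
\item We have $\sum_QN_Q(f)\le\|Sf\|^2\le C\sum_QD_Q(f)$ and $N_Q(f)\le(1+C/R)D_Q(f)$.
\item If $\sum_QD_Q(f)\le\E$ and $\sum_Q(D_Q(f)-N_Q(f))\le\eta\E$ with $\eta\ge1/R$, then
\[ \|Sf\|^2\le\sum_QD_Q(f)+C\sqrt\eta\,\E . \]
\item If $Q$ is divided into cubes of side $r$ and $f$ is orthogonal to all affine
functions on each of them, then $D_Q(f)\le Cr^4\|f\|_{L^2(Q)}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in H^2_0(Q)$ and $\varphi\in H^2(Q)$, two integrations by parts give
$q_Q(p,\varphi)=(\sa_Q:\nabla^2p,\sa_Q:\nabla^2\varphi)$. For $p\in H^2_0(Q\cap\Omega)$,
Poincar\'e's inequality gives $\|\A p+\sa_Q:\nabla^2p\|\le C(R/L)\|\nabla^2p\|$. With
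$R/L\le1/R$ and \eqref{eq:reg}, we obtain for these $p$
\begin{equation}\label{eq:freeze}
\bigl|\|\A p\|^2-q_Q(p)\bigr|\le\frac CR\min\{\|\A p\|^2,q_Q(p)\}.
\end{equation}

(a) The first inequality holds because the spaces $H^2_0(Q\cap\Omega)$ are subspaces
of $X$ whose images under $\A$ are mutually orthogonal. The second follows from
$(f,p)\le\sum_QD_Q(f)^{1/2}q_Q(p)^{1/2}$ and \eqref{eq:reg}. The third follows from
\eqref{eq:freeze}.

(b) By (a), we may assume $\eta\le1$. Let $p_Q$ attain the supremum in $N_Q(f)$, so that
$(f,p_Q)=\|\A p_Q\|^2=N_Q(f)$. Shifting the test function in $D_Q(f)$ by $p_Q$ shows
\[
\sup_{\varphi\in H^2(Q)}\bigl\{2\bigl[(f,\varphi)-q_Q(p_Q,\varphi)\bigr]-q_Q(\varphi)\bigr\}
=D_Q(f)-2N_Q(f)+q_Q(p_Q)\eqqcolon\delta_Q .
\]
By \eqref{eq:freeze} and (a), $\sum_Q\delta_Q\le C\eta\E$. The function
$r_Q=-\sa_Q:\nabla^2p_Q$ has mean zero, vanishes outside $Q\cap\Omega$, and satisfies
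$\|r_Q\|^2=q_Q(p_Q)\le(1+C/R)D_Q(f)$. For $\varphi\in X$, extended as in
\eqref{eq:reg}, we get
\[
(f,\varphi)\le\sum_Q(r_Q,-\sa_Q:\nabla^2\varphi)+C\sqrt{\eta\E}\,\|\A\varphi\| .
\]
Write $-\sa_Q:\nabla^2\varphi=\A\varphi+(\sa-\sa_Q):\nabla^2\varphi-\psi$, where
$\psi=L^{-1}\mathsf b\cdot\nabla\varphi+L^{-2}\mathsf c\varphi$. We have
$|\sa-\sa_Q|\le CR/L$ on $Q$ and $\|\nabla\psi\|\le CL^{-1}\|\A\varphi\|$. Because $r_Q$
has mean zero, $|(r_Q,\psi)|\le CR\|r_Q\|\|\nabla\psi\|_{L^2(Q)}$. Therefore
\[ \|Sf\|\le(1+C/R)\Bigl(\sum_QD_Q(f)\Bigr)^{1/2}+C\sqrt{\eta\E}, \]
and squaring proves (b).

(c) On each small cube, subtract an affine function from the test function and apply
Poincar\'e's inequality twice.
\end{proof}

\section{Patch Algorithms}\label{sec:alg}
Algorithm~\ref{alg:descent} is a descent method in which the patches may be selected
by any rule. Algorithm~\ref{alg:sweep} does not iterate, and it returns a certificate.

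\begin{algorithm}[ht]
\caption{Patch descent}\label{alg:descent}
\begin{algorithmic}[1]
\State Choose $w^0\in\BVW(\Omega)$ and set $w\gets w^0$.
\While{some $y\in\BVW(\Omega)$ differs from $w$ on at most $d+2$ patches and
$J(y)<J(w)-\alpha\ell^d$}
\State $w\gets y$.
\EndWhile
\State \textbf{return} $w$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Parallel sweep with certificate}\label{alg:sweep}
\begin{algorithmic}[1]
\State Solve the convex problem \eqref{eq:r}.
\State For all patches $Q$ in parallel, minimize $J^D_Q$ and $J^N_Q$ on $\BVW(Q\cap\Omega)$.
\State \textbf{return} $w_H$ and $\underline J$ from \eqref{eq:outputs}.
\end{algorithmic}
\end{algorithm}

Theorem~\ref{thm:sweep} is the guarantee for Algorithm~\ref{alg:sweep}. Each test in
Algorithm~\ref{alg:descent} involves $O(H^{-d(d+2)})$ tuples of patches, and
Theorem~\ref{thm:local} immediately gives the following.

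\begin{corollary}
Let $R_0\le R\le\ell^{-1/2}$. Algorithm~\ref{alg:descent} stops after at most
$(J(w^0)-J^*)\,\alpha^{-1-d/5}$ updates, and its output satisfies
$J(w)\le J^*+CR^{-\gamma}\alpha^{4/5}$.
\end{corollary}

If no certificate is needed, integer subproblems can be avoided. The rounding
used below selects a bounded number of thresholds and slabs in each cell of a subgrid.

\begin{corollary}\label{cor:convex}
Let $R_0\le R\le\ell^{-1/2}$. A control $w\in\BVW(\Omega)$ with
\[ J(w)\le J^*+CR^{-\gamma}\bigl(\alpha^{4/5}+J^*-F^*\bigr) \]
is obtained by solving \eqref{eq:r} and at most $\exp(CR^{2d})$ convex problems per
patch, rounding their solutions by Lemma~\ref{lem:round}, and keeping the best
result on each patch.
\end{corollary}

\section{Screening on a Patch}\label{sec:screen}
From here on we use rescaled variables, so patches have side $R\le\sqrt L$. Let $\delta$
be the constant from Lemma~\ref{lem:decay} below, and set
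\[ \beta\coloneqq\delta/12,\qquad\gamma\coloneqq\beta/2,\qquad
B\coloneqq R/\lceil R^{1-\beta}\rceil\in[R^\beta/2,R^\beta]. \]
We take $R\ge R_0$ so large that $B\ge1$, and divide every patch into open \emph{cells}
of side $B$. A subset of the union of the cells is \emph{simple} if it meets every cell
$T$ in a set $T\cap\{\tau|x|^2+\pi(x)<0\}$, where $\tau\in\R$, $\pi$ is affine, and
$(\tau,\pi)\ne0$. The boundary of each such piece has area at most $CB^{d-1}$.

\begin{proposition}[Screening by deletion]\label{prp:screen}
Let $Q$ be an interior patch, let $v\in L^\infty(Q)$ satisfy $|v|\le\omega$, and put
$\E_Q=R^d+N_Q(v)$. There are simple sets $E^\pm\subset Q$ such that
$h\coloneqq\chi_{E^+}v^+-\chi_{E^-}v^-$ and $f\coloneqq v-h$ satisfy
\[
\|h\|_1\le CB^{-7}\E_Q,\qquad
D_Q(f)\le\min\{N_Q(v),N_Q(f)\}+CB^{-1}\E_Q .
\]
\end{proposition}

We will choose the deleted part by a convex problem. Its dual variable solves a
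fourth-order equation with a sign condition, for which no maximum principle is
available. We use a weighted estimate instead.

The weight is a small power of the landscape function of Filoche and Mayboroda
\cite{FM}. The first-order inequality \eqref{eq:hardy} below is the known Hardy
inequality generated by a positive supersolution \cite{ADFJM,DFP}; see \cite{DFP} also
for Rellich inequalities of a different form. The second-order step is an integral
version of the Bochner argument behind the gradient estimate of Cheng and Yau
\cite{CY}. This step needs $d\le3$.

\begin{lemma}[Rellich inequality]\label{lem:rellich}
Let $Q$ be a cube, and let $V:Q\to[0,1]$ be measurable and not a.e.\ zero. Let $u$ solve
$-\Delta u+Vu=1$ with homogeneous Neumann conditions. Then $u\ge1$ and $\int_QVu=|Q|$.
With $\varphi=\log u$, every $\psi\in H^2(Q)$ satisfies
\[
\int_Q\bigl(u^{-2}+|\nabla\varphi|^4+|\nabla^2\varphi|^2\bigr)\psi^2
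+|\nabla\varphi|^2|\nabla\psi|^2\le C(d)\,I,
\]
where $I\coloneqq\int_Q|\nabla^2\psi|^2+V(\psi^2+|\nabla\psi|^2)$.
\end{lemma}

\begin{proof}
Testing the equation with $(1-u)^+$ and with $1$ gives the first two claims. Even
reflection turns $u$ into a periodic solution. Hence $u,\varphi\in W^{2,r}$ for all
$r<\infty$, and integrating by parts against evenly reflected $H^1$-functions produces no
boundary terms. Since $H^2(Q)\subset W^{1,6}(Q)\subset L^\infty(Q)$, all integrals below
are finite, and the integrations by parts are justified by mollifying $\varphi$. With
$\Gamma=|\nabla\varphi|^2$ and $k=V-1/u$, the equation reads
\begin{equation}\label{eq:logu}
\Delta\varphi+\Gamma=k .
\end{equation}

\textbf{First-order terms.}
Multiplying \eqref{eq:logu} by $\xi^2$, where $\xi\in H^1(Q)$, gives
$\int(\Gamma+1/u)\xi^2=\int V\xi^2+2\xi\nabla\xi\cdot\nabla\varphi$. Therefore
\begin{equation}\label{eq:hardy}
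\int\bigl(\tfrac12\Gamma+1/u\bigr)\xi^2\le\int2|\nabla\xi|^2+V\xi^2 .
\end{equation}
The choices $\xi=\partial_j\psi$ yield $\int(\Gamma+1/u)|\nabla\psi|^2\le CI$.
Multiplying \eqref{eq:logu} by $\psi^2/u$ gives
\[
\int\Bigl(2\Gamma+\frac1u\Bigr)\frac{\psi^2}u
=\int\frac{V\psi^2+2\psi\nabla\psi\cdot\nabla\varphi}u
\le\int V\psi^2+\frac{\Gamma\psi^2+|\nabla\psi|^2}u .
\]
Hence $\int u^{-2}\psi^2\le CI$, and so $\int k^2\psi^2\le CI$.

\textbf{Second-order terms.}
Let $Y_1=\int\Gamma^2\psi^2$ and $Y_2=\int|\nabla^2\varphi|^2\psi^2$. We write $\approx$
for equality up to an error of at most $C(I+\sqrt{I(Y_1+Y_2)})$. By the first step,
\[ \int\psi^2(\Delta\varphi)^2\approx Y_1\approx-\int\psi^2\Gamma\Delta\varphi . \]
Integration by parts gives
\begin{align*}
Y_2&=\int\psi^2(\Delta\varphi)^2
+2\int\psi\bigl(\Delta\varphi\,\nabla\psi\cdot\nabla\varphi
-\nabla\psi\cdot\nabla^2\varphi\nabla\varphi\bigr),\\
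-\int\psi^2\Gamma\Delta\varphi
&=2\int\psi^2\,\nabla\varphi\cdot\nabla^2\varphi\nabla\varphi
+2\int\psi\,\Gamma\,\nabla\psi\cdot\nabla\varphi .
\end{align*}
Since $\int\Gamma|\nabla\psi|^2\le CI$, it follows that $Y_2\approx Y_1$ and
$\int\psi^2\,\nabla\varphi\cdot\nabla^2\varphi\nabla\varphi\approx Y_1/2$. Now set
\[
\nu=\frac3{2(d-1)},\qquad
\mathsf M=\bigl(\tfrac12+\nu\bigr)\nabla\varphi\otimes\nabla\varphi-\nu\Gamma\,\mathrm{Id},
\qquad c_d=\frac14+\frac9{4(d-1)} .
\]
Then $|\mathsf M|^2=c_d\Gamma^2$ and
\[ \int\psi^2\,\nabla^2\varphi:\mathsf M
\approx\bigl(\tfrac12+\nu\bigr)\frac{Y_1}2+\nu Y_1=c_dY_1 . \]
Consequently,
\[
0\le\int\psi^2|\nabla^2\varphi-\mathsf M|^2\approx(1-2c_d+c_d)Y_1=(1-c_d)Y_1 .
\]
For $d\le3$ we have $c_d\ge11/8$. Thus $Y_1+Y_2\approx0$, and Young's inequality gives
$Y_1+Y_2\le CI$.
\end{proof}

\begin{lemma}\label{lem:decay}
There is $\delta\in(0,1/6]$, depending only on $d$ and the ellipticity bounds of $\sa$,
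with the following property. Let $Q$ be a patch of side $R\ge1$, and let $m>0$,
$\lambda\ge1$, and $|f|\le\omega$. Suppose that $p\in H^2(Q)$ solves
\begin{equation}\label{eq:massive}
q_Q(p,\xi)+m(p,\xi)=(f,\xi)\qquad\text{for all }\xi\in H^2(Q)
\end{equation}
and that $fp\le0$ a.e.\ on $\{|p|>\lambda\}$. Then $m\|p\|^2\le C\lambda^2m^\delta R^d$.
\end{lemma}

\begin{proof}
Dividing $p$ and $f$ by $\lambda$, we may assume $\lambda=1$. Let $Z=\{|p|\le1\}$, so
that $fp\le\omega\chi_Z$. Testing \eqref{eq:massive} with $p$ gives
$\|\nabla^2p\|^2+m\|p\|^2\le C|Z|\le CR^d$. In particular, we may assume $|Z|>0$.

\textbf{Choice of the weight.}
Let $\mathsf t$ be the projection of $\R$ onto $[-1,1]$, so that $|y|\le1+y\,\mathsf t(y)$.
On almost every segment across $Q$ parallel to an axis,
\[
\int\chi_Z|p'|\le R+\int\mathsf t(p)'\,\mathsf t(p')\le R+2+\int|p''| .
\]
Hence $\int_Z|\nabla p|\le CR^d$. Apply Lemma~\ref{lem:rellich} with
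$V=\chi_Z/(1+|\nabla p|^2)$. For $\delta\le1/6$, Young's inequality gives
$u^{2\delta}=(Vu)^{2\delta}(1+|\nabla p|^2)^{2\delta}\le Vu+1+|\nabla p|$ on $Z$. Thus
\begin{equation}\label{eq:weightZ}
\int_Zu^{2\delta}\le CR^d .
\end{equation}

\textbf{Weighted estimate.}
Let $\psi=e^{\delta\varphi}p\in H^2(Q)$, with $I$ as in Lemma~\ref{lem:rellich}. We have
$\nabla^2(e^{\pm\delta\varphi}\psi)=e^{\pm\delta\varphi}(\nabla^2\psi+\Xi_\pm)$ with
\[
|\Xi_\pm|\le C\delta\bigl(|\nabla\varphi||\nabla\psi|
+(|\nabla^2\varphi|+|\nabla\varphi|^2)|\psi|\bigr).
\]
So $\|\Xi_\pm\|^2\le C\delta^2I$. Testing \eqref{eq:massive} with
$e^{\delta\varphi}\psi=u^{2\delta}p$ and using \eqref{eq:weightZ}, we find
\[
c\|\nabla^2\psi\|^2+m\|\psi\|^2\le\omega\int_Zu^{2\delta}+C\delta I\le CR^d+C\delta I .
\]
Moreover, $V\psi^2\le\chi_Zu^{2\delta}$ and
$V|\nabla\psi|^2\le2\chi_Zu^{2\delta}+\delta^2(V+|\nabla\varphi|^4)\psi^2$. Therefore
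\[ I\le\|\nabla^2\psi\|^2+CR^d+C\delta^2I . \]
For small $\delta$, the last two displays give $I+m\|\psi\|^2\le CR^d$. By
Lemma~\ref{lem:rellich},
\[ \int_Q(u^{-2}+m)\,u^{2\delta}p^2\le CR^d . \]
The claim follows from $u^{-2}+m\ge u^{-2\delta}m^{1-\delta}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:screen}]
For $m\ge0$, let
\[ D^m(y)\coloneqq\sup_{p\in H^2(Q)}\{2(y,p)-q_Q(p)-m\|p\|^2\}. \]
Then $D^m$ increases to $D^0=D_Q$ as $m\searrow0$. Put $m_0=R^{-4/3}$ and $\lambda=B^7$.
The choice of $\beta$ gives $R^{-1/3}\le B^{-7}$ and $\lambda^2m_0^\delta\le B^{-2}$.

\textbf{Cutoff.}
Let $\eta\in C_c^\infty(Q;[0,1])$ satisfy $|\nabla^j\eta|\le CR^{-2j/3}$ for $j=1,2$. The
interpolation inequality $\|\nabla p\|\le C(R^{1/3}\|\nabla^2p\|+R^{-1/3}\|p\|)$ on $Q$
and \eqref{eq:freeze} give
\[ \|\A(\eta p)\|^2\le(1+CR^{-1/3})\bigl(q_Q(p)+m_0\|p\|^2\bigr). \]
Since $(\eta y,p)\le N_Q(y)^{1/2}\|\A(\eta p)\|$, we conclude that
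\begin{equation}\label{eq:cutoff}
D^{m_0}(\eta y)\le(1+CR^{-1/3})N_Q(y)\qquad\text{for all }y\in L^2(Q).
\end{equation}
Fix such an $\eta$ that vanishes within distance $R^{2/3}$ of $\partial Q$ and equals $1$
beyond distance $2R^{2/3}$.

\textbf{Fractional deletion.}
For measurable $\zeta:Q\to[0,1]$, let
\[
\Psi_m(\zeta)=\tfrac12D^m(\zeta\eta v)+\lambda\int_Q(1-\zeta)\eta|v|,\qquad
\Phi(m)=\min_\zeta\Psi_m(\zeta).
\]
The functionals $\Psi_m$ are lower semicontinuous on a weak-$^*$ compact set and increase
to $\Psi_0$. Hence the minima exist, and $\Phi(m)\to\Phi(0)$ as $m\searrow0$.

Let $m>0$, let $\zeta_m$ minimize $\Psi_m$, and let $p$ solve \eqref{eq:massive} with
source $f_m=\zeta_m\eta v$. The optimality condition is
$\int(\zeta-\zeta_m)\eta(pv-\lambda|v|)\ge0$ for all $\zeta$. It shows that $f_m=0$
where $pv>\lambda|v|$. Thus $f_mp\le0$ on $\{|p|>\lambda\}$, and Lemma~\ref{lem:decay}
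applies. Writing the test functions as $p+\xi$, we get
\[
D^{m/2}(f_m)=D^m(f_m)+\sup_\xi\Bigl\{\frac m2\|p+\xi\|^2-m\|\xi\|^2-q_Q(\xi)\Bigr\}
\le D^m(f_m)+m\|p\|^2 .
\]
Hence $\Phi(m/2)\le\Phi(m)+C\lambda^2m^\delta R^d$. Summing over $m=2^{-j}m_0$,
$j\ge0$, yields
\[ \Phi(0)\le\Phi(m_0)+CB^{-2}R^d . \]

Let $\zeta$ minimize $\Psi_0$, and put $\hat f=\zeta\eta v$. From
$\Phi(m_0)\le\Psi_{m_0}(1)$ and \eqref{eq:cutoff}, we obtain
\begin{equation}\label{eq:frac1}
D_Q(\hat f)\le N_Q(v)+CB^{-1}\E_Q,\qquad
\|v-\hat f\|_1\le C\lambda^{-1}\E_Q+CR^{d-1/3}\le CB^{-7}\E_Q .
\end{equation}
Next we use $\Phi(m_0)\le\Psi_{m_0}(\zeta)$, and \eqref{eq:cutoff} for $y=\hat f$ with a
cutoff that equals $1$ on $\supp\eta$. As $N_Q(\hat f)\le CD_Q(\hat f)\le C\E_Q$, this gives
\begin{equation}\label{eq:frac2}
D_Q(\hat f)\le N_Q(\hat f)+CB^{-1}\E_Q .
\end{equation}

\textbf{Passage to simple sets.}
On each cell, apply Lemma~\ref{lem:ball} to the multiplier $1-\zeta\eta$ and to each of
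the densities $v^\pm$. This defines $E^\pm$, and $\|h\|_1=\|v-\hat f\|_1$. The difference
$e=f-\hat f$ is orthogonal to affine functions on each cell, with $|e|\le\omega$ and
$\|e\|_1\le2\|h\|_1$. Lemma~\ref{lem:bracket}(a),(c) give
$N_Q(e)+D_Q(e)\le CB^{-3}\E_Q$. The claim now follows from \eqref{eq:frac1},
\eqref{eq:frac2}, and the triangle inequalities for $D_Q^{1/2}$ and $N_Q^{1/2}$.
\end{proof}

\section{Analysis of Algorithms \ref{alg:descent} and \ref{alg:sweep}}\label{sec:analysis}
We start with bounds that are accurate up to a constant per unit volume. Note that the
non-interior patches have total volume at most $CRL^{d-1}\le CL^d/R$.

\begin{lemma}\label{lem:apriori}
Let $1\le R\le\sqrt L$, and let $Q$ be a patch.
\begin{enumerate}[label=(\alph*)]
\item Every $y\in\BVC(Q\cap\Omega)$ satisfies $\Lambda_Q(y)\ge\Lambda_Q(\tilde w)-CR^{d-1}$.
\item Some $w_Q^0\in\BVW(Q\cap\Omega)$ satisfies $J^D_Q(w^0_Q)\le\Lambda_Q(\tilde w)+CR^d$.
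Moreover, $|n_Q-\Lambda_Q(\tilde w)|\le CR^d$.
\item We have $J^*-\tilde J\le CL^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), replace $\tilde w$ by $y$ on $Q$, and use \eqref{eq:glue} and the minimality of
$\tilde w$ for $\Lambda^{\tilde w}$. For (b), round $\tilde w$ by Lemma~\ref{lem:round}
with $r=R/\lfloor R\rfloor$. The bound on $n_Q$ then follows from (a) and $N_Q\le CD_Q$.
For (c), take $R=1$, glue the functions $w_Q^0$, and use \eqref{eq:glue},
\eqref{eq:expand}, and Lemma~\ref{lem:bracket}(a).
\end{proof}

\subsubsection*{The parallel sweep}
\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
The inequality $\underline J\le J^*$ follows from \eqref{eq:expand},
Lemma~\ref{lem:bracket}(a), and $\TV\ge\sum_Q\TV_{Q\cap\Omega}$.

\textbf{Competitor construction.}
Let $Q$ be interior, let $w$ minimize $J^N_Q$, and put $v=w-\tilde w$.
Lemma~\ref{lem:apriori} gives $N_Q(v)\le CR^d$. Take $E^\pm$, $h$, and $f$ from
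Proposition~\ref{prp:screen}, and set $z=w-h=\tilde w+f$ and $z'=\tilde w+h$. On each of
the four regions determined by $E^\pm$, the pair $(z,z')$ equals $(w,\tilde w)$ or
$(w\wedge\tilde w,w\vee\tilde w)$, up to order. The interfaces have area at most
$CR^d/B$. By \eqref{eq:submod} and \eqref{eq:glue},
\[ \Lambda_Q(z)+\Lambda_Q(z')\le\Lambda_Q(w)+\Lambda_Q(\tilde w)+CR^d/B . \]
Lemma~\ref{lem:apriori}(a), applied to $z'$, yields $\Lambda_Q(z)\le\Lambda_Q(w)+CR^d/B$.
Hence
\begin{equation}\label{eq:almost}
J^D_Q(z)\le n_Q+\frac{CR^d}B,\qquad D_Q(z-\tilde w)\le CR^d,\qquad
\int_Q\dist(z,W)\le\frac{CR^d}{B^7},
\end{equation}
where the last bound uses $\dist(z,W)\le|h|$. Lemma~\ref{lem:round} with $r=B$ gives
$\hat z\in\BVW(Q)$ with $\Lambda_Q(\hat z)\le\Lambda_Q(z)+CR^d/B$ and
$D_Q(\hat z-z)\le CB^{-3}R^d$. Therefore
\begin{equation}\label{eq:patchgap}
J^D_Q(w_Q)\le J^D_Q(\hat z)\le n_Q+CR^d/B .
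\end{equation}

\textbf{Assembly.}
Let $y\in\BVW(\Omega)$ satisfy $J_Q^D(y)\le n_Q+\varepsilon_Q$ on every patch, where
$0\le\varepsilon_Q\le CR^d$. Put $v=y-\tilde w$. Lemma~\ref{lem:apriori} gives
$D_Q(v)\le CR^d$, and $J_Q^N(y)\ge n_Q$ gives $D_Q(v)-N_Q(v)\le2\varepsilon_Q$. By
\eqref{eq:glue}, \eqref{eq:expand}, and Lemma~\ref{lem:bracket}(b),
\begin{equation}\label{eq:assembly}
\begin{aligned}
J(y)-\underline J
&\le\sum_Q\varepsilon_Q+\frac{CL^d}R+\frac12\Bigl(\|Sv\|^2-\sum_QD_Q(v)\Bigr)\\
&\le CL^d\Bigl(\frac1R+L^{-d}\sum_Q\varepsilon_Q\Bigr)^{1/2}.
\end{aligned}
\end{equation}
For $y=w_H$, we may take $\varepsilon_Q=CR^d/B$ on interior patches by
\eqref{eq:patchgap}, and $\varepsilon_Q=CR^d$ on the others by
Lemma~\ref{lem:apriori}(b). Thus
$J(w_H)-\underline J\le CB^{-1/2}L^d\le CR^{-\gamma}L^d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
On every patch, $w_Q^0$ is a candidate. Divide each interior patch into
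$\lceil RB^9\rceil^d\le CR^{2d}$ equal cubes. For every $W$-valued function $y$ that is
constant on these cubes, solve the convex problem
\[ \min\{J^D_Q(z)+B^7\|z-y\|_1\mid z\in\BVC(Q)\}, \]
and round its solution with $r=B$ to obtain another candidate. Keep the candidate with
the smallest value of $J^D_Q$, and let $\varepsilon_Q$ be the positive part of its excess
over $n_Q$. Because of $w_Q^0$, we always have $\varepsilon_Q\le CR^d$.

Suppose that $Q$ is interior and $\TV_Q(w_Q)\le BR^d$. Let $y$ be a $W$-valued median of
$w_Q$ on each small cube. Poincar\'e's inequality gives $\|w_Q-y\|_1\le CB^{-8}R^d$. By
\eqref{eq:patchgap}, the corresponding solution $z$ satisfies
$J^D_Q(z)+B^7\|z-y\|_1\le n_Q+CR^d/B$. With Lemma~\ref{lem:apriori}, this implies
\eqref{eq:almost}, and so $\varepsilon_Q\le CR^d/B$.

On every interior patch, we therefore have $\varepsilon_Q\le C(R^d+\TV_Q(w_Q))/B$.
Moreover, Theorem~\ref{thm:sweep} gives $\TV(w_H)\le J(w_H)-F^*\le J^*-F^*+CL^d$.
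Inserting these bounds into \eqref{eq:assembly} proves the claim.
\end{proof}

\subsubsection*{Patch descent}
Let $w$ be patch-optimal. In rescaled variables, the tolerance in
Definition~\ref{dfn:opt} is $1/L$. Let $w^*$ solve \eqref{eq:p}, and put $v=w^*-w$ and
$\Lambda=\Lambda^w$. For sets $K$ of finite perimeter, define
\[
G^+(K)=\Lambda(w+\chi_Kv^+)-\Lambda(w),\qquad
G^-(K)=\Lambda(w+v^+-\chi_Kv^-)-\Lambda(w+v^+).
\]
Then $G^+(\Omega)+G^-(\Omega)=\Lambda(w^*)-\Lambda(w)$. By \eqref{eq:submod}, both $G^\pm$
are subadditive on disjoint sets.

Given $K^\pm$, let $f=\chi_{K^+}v^+-\chi_{K^-}v^-$. The maximum and the minimum of
$w+\chi_{K^+}v^+$ and $w+v^+-\chi_{K^-}v^-$ are $w+v^+$ and $w+f$. Hence
\eqref{eq:submod} gives $\Lambda(w+f)-\Lambda(w)\le G^+(K^+)+G^-(K^-)$. At almost every
point, $w+f$ equals $w$ or $w^*$, so it is feasible. If $K^+\cup K^-$ lies in $d+2$
patches, then patch-optimality and \eqref{eq:expand} imply
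\begin{equation}\label{eq:move}
-1/L\le G^+(K^+)+G^-(K^-)+\tfrac12\|Sf\|^2 .
\end{equation}

We will apply \eqref{eq:move} to the screened part of $v$ on each patch. The deleted parts
carry the long-range interaction. The next lemma splits them into moves on at most $d+2$
cells. This is similar in spirit to the finiteness principles of Whitney extension
theory \cite{Fef}, which we do not use.

\begin{lemma}\label{lem:rest}
Let $E^\pm$ be simple sets and $h=\chi_{E^+}v^+-\chi_{E^-}v^-$. Suppose that
$\E\ge L^d$, $\|h\|_1\le B^{-7}\E$, and $\|Sh\|^2\le\E$. Then
\[ \sum_T\bigl(G^+(E^+\cap T)+G^-(E^-\cap T)\bigr)\ge-CB^{-1}\E , \]
where $T$ runs over the cells that meet $\Omega$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the set of pairs $i=(T,\sigma_i)$ of such a cell and a sign
$\sigma_i=\pm$. It has at most $CL^d/B^d$ elements. Put
\[ E_i=E^{\sigma_i}\cap T,\qquad h_i=\sigma_i\chi_{E_i}v^{\sigma_i},\qquad
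G_i=G^{\sigma_i}(E_i),\qquad\mu_i=\|h_i\|_1 . \]
Let $x_i\in T$ be the barycenter of $|h_i|$, or any point of $T$ if $\mu_i=0$. For weights
$\kappa\in[0,1]^{\mathcal I}$, write $h_\kappa=\sum\kappa_ih_i$,
$G(\kappa)=\sum\kappa_iG_i$, and $\mu(\kappa)=\sum\kappa_i\mu_i$. For affine $\pi$, we have
$(h_\kappa,\pi)=\sum\kappa_i\sigma_i\mu_i\pi(x_i)$. We say that $\kappa$ \emph{lives in} a
cube $P$ if $x_i\in P$ whenever $\kappa_i>0$. The goal is a lower bound on $G(\mathbf1)$.

\textbf{Step 1: weights that can be realized by small moves.}
Let $\kappa$ live in a closed cube $P$ of side $3s$, where $B\le s\le CL$. Assume that one
of the following holds, and define $\Theta$ accordingly:
\begin{enumerate}[label=(\Roman*)]
\item $(h_\kappa,\pi)=0$ for all affine $\pi$, and $\Theta=s$;
\item $P\not\subset\Omega$, and $\Theta=s(L/s)^{1/10}$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:cost}
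G(\kappa)\ge-C\bigl(\Theta^{2/3}\mu(\kappa)+s^{-2/3}\,\#\supp\kappa\bigr).
\end{equation}
In case (I), $\kappa$ lies in a cone of nonnegative vectors defined by $d+1$ linear
equations. It is thus a sum of at most $\#\supp\kappa$ vectors on extreme rays, each with
at most $d+2$ nonzero entries. In case (II), we split $\kappa$ into its single entries.
So it suffices to prove \eqref{eq:cost} when $1\le\#\supp\kappa\le d+2$.

Let $\rho=\Theta^{-2/(d+1)}$ and $\vartheta=\min\{1,\rho^d/\mu(\kappa)\}$. For each
$i\in\supp\kappa$, apply Lemma~\ref{lem:fraction} on $\Omega$ with $z=h_i$ and
$\theta=\vartheta\kappa_i$. Take $y=w$ if $\sigma_i=+$, and $y=w+v^+$ otherwise. As the
functions to be matched, take $h_i$ multiplied by $\nabla F(w)$, by $1$, and by the
coordinates. This gives sets $K_i\subset E_i$ with
\[ G^{\sigma_i}(K_i)\le\vartheta\kappa_i(G_i+C\mu_i/\rho)+C\rho^{d-1}. \]
The function $f=\sum_i\chi_{K_i}h_i$ satisfies $\|f\|_1\le\rho^d$ and
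$(f,\pi)=\vartheta(h_\kappa,\pi)$ for affine $\pi$. It is supported in a cube of side $5s$.

Let $p\in X$. In case (I), the embedding $H^2\subset L^\infty$ and \eqref{eq:reg} show that
$p$ differs from an affine function on this cube by at most $Cs^{2-d/2}\|\A p\|$. In case
(II), $\supp f$ is within distance $Cs$ of $\partial\Omega$, where $p$ vanishes. The
embedding of $H^2$ into the H\"older space of exponent $2-d/2-1/10$ then gives, after
rescaling, $|p|\le Cs^{2-d/2}(L/s)^{1/10}\|\A p\|$ on $\supp f$. Since $s\ge1$, both cases
yield
\[ \|Sf\|^2\le C\Theta^2\|f\|_1^2\le C\rho^{d-1}. \]
Also $1/L\le C\rho^{d-1}$, because $\Theta\le CL$ and $d\le3$. By \eqref{eq:move} and
subadditivity,
\[ \vartheta\bigl(G(\kappa)+C\mu(\kappa)/\rho\bigr)\ge-C\rho^{d-1}. \]
With $1/\vartheta\le1+\mu(\kappa)/\rho^d$, we obtain
$G(\kappa)\ge-C(\mu(\kappa)/\rho+\rho^{d-1})$. This implies \eqref{eq:cost}, since
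$\Theta\ge cs\ge c$.

\textbf{Step 2: small moments are carried by little mass.}
Let $\kappa$ be any weights that live in $P$, and let $\mathsf m$ be the supremum of
$(h_\kappa,\pi)$ over all affine $\pi$ with $|\pi|\le1$ on $P$. We claim that there are
weights $0\le\bar\kappa\le\kappa$ with
\begin{equation}\label{eq:left}
(h_{\bar\kappa},\pi)=(h_\kappa,\pi)\text{ for all affine }\pi,\qquad
\mu(\bar\kappa)\le\frac sB\,\mathsf m+CBs^{d-1}.
\end{equation}
By linear programming duality, the least possible value of $\mu(\bar\kappa)$ is
\[ \max_{\pi\text{ affine}}\ \sum_i\kappa_i\mu_i\min\{\sigma_i\pi(x_i),1\}. \]
Fix $\pi$, and let $t=\max_P|\pi|$. If $t\le s/B$, the sum is at most
$(h_\kappa,\pi)\le s\,\mathsf m/B$. Otherwise, put $\theta=s/(Bt)<1$ and use the inequality
$\min\{y,1\}\le\theta y+\chi_{\{\theta|y|<1\}}$, valid for all $y\in\R$. It bounds the sum
by $s\,\mathsf m/B$ plus the sum of those $\mu_i$ with $x_i\in P$ and $|\pi(x_i)|<Bt/s$.
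Since $|\nabla\pi|\le Ct/s$, the corresponding cells lie in the part of a cube of side
$5s$ where $|\pi|\le CBt/s$. As $\pi$ is affine and attains the modulus $t$ in this cube,
that part has volume at most $CBs^{d-1}$. This proves \eqref{eq:left}.

\textbf{Step 3: decomposition across scales.}
For $s=B,2B,4B,\dots$, let $\{\phi_P\}$ be the quadratic tensor product B-splines on the
grid $s\Z^d$, indexed by their supports $P$. These are cubes of side $3s$. The $\phi_P$
form a nonnegative $C^{1,1}$ partition of unity with $|\nabla^j\phi_P|\le Cs^{-j}$ for
$j\le2$. They are related to the splines of level $s/2$ by
\[ \phi_P=\sum_{P'}c_{PP'}\phi_{P'},\qquad c_{PP'}\ge0,\qquad\sum_Pc_{PP'}=1, \]
where $c_{PP'}=0$ unless $P'\subset P$.

We define weights $\kappa^P$ and $\bar\kappa^P$ recursively. On level $B$, let
$\kappa^P_i=\phi_P(x_i)$. On higher levels, let $\kappa^P=\sum_{P'}c_{PP'}\bar\kappa^{P'}$.
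If $P\subset\Omega$, we obtain $\bar\kappa^P$ from $\kappa^P$ by Step~2. Otherwise,
$\bar\kappa^P=0$. We stop at the first level on which no $P$ is contained in $\Omega$; there
$s\le CL$. By induction, $0\le\kappa_i^P\le\phi_P(x_i)$, and telescoping gives
\begin{equation}\label{eq:telescope}
\mathbf1=\sum_s\ \sum_{P\text{ of level }s}(\kappa^P-\bar\kappa^P).
\end{equation}
Each summand satisfies (I) if $P\subset\Omega$, and (II) otherwise.

Let $P\subset\Omega$. Then every $P'\subset P$ also lies in $\Omega$, so induction gives
\[ (h_{\kappa^P},\pi)=\sum_i\sigma_i\mu_i\,(\phi_P\pi)(x_i)
\qquad\text{for all affine }\pi . \]
Suppose that $|\pi|\le1$ on $P$. Then $\phi_P\pi\in X$ and
$|\A(\phi_P\pi)|+|\nabla^2(\phi_P\pi)|\le Cs^{-2}$. We compare the last sum with
$(h,\phi_P\pi)=(Sh,\A(\phi_P\pi))$ by Taylor expansion at the barycenters. The number
$\mathsf m_P$ that Step~2 associates with $\kappa^P$ therefore satisfies
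\[ \mathsf m_P\le Cs^{-2}\Bigl(\int_P|Sh|+B^2\int_{P^*}|h|\Bigr), \]
where $P^*$ is the concentric cube of side $5s$. These cubes have bounded overlap. So the
hypotheses give $\sum_{P\subset\Omega}\mathsf m_P\le Cs^{-2}\E$ on level $s$, and
\eqref{eq:left} gives $\sum_P\mu(\bar\kappa^P)\le C\E B/s$. The total mass does not increase
from one level to the next. Hence, on every level,
\begin{equation}\label{eq:mass}
\sum_P\mu(\kappa^P)\le C\E\,b_s,\qquad b_s\coloneqq\min\{B^{-7},B/s\}.
\end{equation}

\textbf{Step 4: summation.}
The cubes $P\not\subset\Omega$ involve only cells within distance $Cs$ of $\partial\Omega$.
Their share of the sum in \eqref{eq:mass} is therefore at most
\[ C\E\min\{b_s,s/L\}\le C\E\,b_s^{14/15}(s/L)^{1/15}. \]
The last factor cancels the factor $(L/s)^{1/15}$ in $\Theta^{2/3}$. On each level, an
index $i$ has positive weight for at most $3^d$ cubes. By \eqref{eq:cost} and
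\eqref{eq:telescope},
\[
G(\mathbf1)\ge-C\sum_s\bigl(\E\,s^{2/3}b_s^{14/15}+s^{-2/3}L^dB^{-d}\bigr).
\]
The terms $s^{2/3}b_s^{14/15}$ grow geometrically up to $s=B^8$, where their value is
$B^{-6/5}$, and decay geometrically afterwards. Thus $G(\mathbf1)\ge-C\E/B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $\E=L^d+\|Sv\|^2$. On each interior patch, Proposition~\ref{prp:screen} gives simple
sets and a screened part $f_Q$ of $v$. On the other patches, we let both simple sets
consist of all cells and put $f_Q=0$. Let $E^\pm$ be the unions of these sets. Then the
function $h$ of Lemma~\ref{lem:rest} equals $v-\sum_Qf_Q$. By Lemma~\ref{lem:bracket}(a),
\[
\sum_Q\E_Q\le C\E,\qquad
\|h\|_1\le CB^{-7}\E+CL^d/R\le CB^{-7}\E,\qquad
\|Sh\|^2\le C\E .
\]
So Lemma~\ref{lem:rest} applies, with $C\E$ in place of $\E$.

\textbf{Moves on single patches.}
Let $Q$ be interior and $K_Q^\pm=Q\setminus\overline{E^\pm}$.
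Proposition~\ref{prp:screen} and Lemma~\ref{lem:bracket}(b) give
$\|Sf_Q\|^2\le N_Q(v)+CB^{-1/2}\E_Q$. We insert this into \eqref{eq:move} and sum over the
interior patches. With $\sum_QN_Q(v)\le\|Sv\|^2$, we obtain
\begin{equation}\label{eq:single}
\sum_Q\bigl(G^+(K^+_Q)+G^-(K^-_Q)\bigr)+\tfrac12\|Sv\|^2\ge-CB^{-1/2}\E .
\end{equation}

\textbf{Recombination.}
The open sets $K_Q^+$ and $E^+\cap T\cap\Omega$ partition $\Omega$ up to interfaces. The
areas of their relative boundaries add up to at most $CL^d/B$. Consider the signed measure
\[ \nu=\nabla F(w)\,v^+\,dx+|D(w+v^+)|-|Dw|,\qquad\nu(\Omega)=G^+(\Omega). \]
By \eqref{eq:glue}, each set $K$ of the partition satisfies
$G^+(K)\le\nu(K)+\omega\Ha(\partial K\cap\Omega)$, and the interfaces have $|\nu|$-measure at
most $CL^d/B$. The values $G^+(K)$ therefore add up to at most $G^+(\Omega)+CL^d/B$. The same
argument applies to $G^-$. Adding \eqref{eq:single} and the estimate of
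Lemma~\ref{lem:rest}, we find
\[
J^*-J(w)=G^+(\Omega)+G^-(\Omega)+\tfrac12\|Sv\|^2\ge-CB^{-1/2}\E .
\]

\textbf{Absorption.}
By \eqref{eq:growth} and Lemma~\ref{lem:apriori}(c),
\[ \|Sv\|^2\le4(J(w)-\tilde J)+4(J^*-\tilde J)\le4(J(w)-J^*)+CL^d . \]
Hence $J(w)-J^*\le CB^{-1/2}(L^d+J(w)-J^*)$. For sufficiently large $R_0$, this yields
$J(w)-J^*\le CR^{-\gamma}L^d$.
\end{proof}

\section{Sharpness of the Scales}\label{sec:sharp}
We return to the original variables. The first result follows from a standard
interpolation argument and turns the additive bounds into relative ones.

\begin{proposition}\label{prp:singular}
Suppose that a function $\bar w$ with values in $[w_1,w_M]$ attains $F^*$ and lies outside
$W$ on a set of positive measure. Then there is $c_0>0$, depending also on $u_d$, with
$J^*-F^*\ge c_0\alpha^{4/5}$ for all small $\alpha$. For these $\alpha$, the controls in
Theorems~\ref{thm:local} and~\ref{thm:sweep} and in Corollary~\ref{cor:convex} satisfy
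\[ J(w)-F^*\le\bigl(1+C(1+c_0^{-1})R^{-\gamma}\bigr)(J^*-F^*). \]
\end{proposition}

\begin{proof}
Let $w^*$ solve \eqref{eq:p}, and put $e=(J^*-F^*)/\ell^4$. The optimality of $\bar w$ gives
\[ \tfrac12\|S(w^*-\bar w)\|^2+\alpha\TV(w^*)\le e\,\ell^4 . \]
Let $\varrho$ be a standard mollifier of radius $\ell$. We take $L^1$-norms over the points
of $\Omega$ at distance more than $\ell$ from $\partial\Omega$. Then
$\|w^*-\varrho*w^*\|_1\le\ell\TV(w^*)\le e$. Testing the definition of $S$ with translates
of $\varrho$ gives $\|\varrho*(w^*-\bar w)\|_1\le C\ell^{-2}\|S(w^*-\bar w)\|\le C\sqrt e$.
Finally, $\|\varrho*\bar w-\bar w\|_1\to0$ as $\alpha\to0$. Hence
$0<\int_\Omega\dist(\bar w,W)\le e+C\sqrt e+o(1)$, which bounds $e$ from below.
\end{proof}

If $u_d=S\bar w$ for a constant $\bar w\in[w_1,w_M]\setminus W$, then $\tilde J=F^*=0$.
Together with Lemma~\ref{lem:apriori}(c), this shows that the worst-case gap of
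\eqref{eq:r} has the exact order $\alpha^{4/5}$. The second result shows that patches
much smaller than $\ell$ do not reach even this accuracy.

\begin{proposition}\label{prp:small}
Let $\Omega=(0,1)^d$, $\A=-\Delta$, and $W=\{-1,0,1\}$. There is $c_1>0$ such that, for
$\alpha\le H\le c_1\ell$, some target makes $w\equiv0$ patch-optimal while
$J(0)-J^*\ge c\,\alpha/H$.
\end{proposition}

\begin{proof}
Let $\bar w=\prod_j\sin(k\pi x_j)$ and $u_d=S\bar w$, where
$k=\lceil C_1(H/\alpha)^{1/4}\rceil$ and $C_1\ge1$. Then $|\nabla F(0)|\le k^{-4}$, and
$J(0)$ is a fixed multiple of $k^{-4}$. If $y\in\BVW(\Omega)$ vanishes outside $d+2$
patches and $c_1$ is small, the Sobolev--Poincar\'e inequality gives
$\|y\|_1\le CH\TV(y)$. For large $C_1$, it follows that
\[ J(y)-J(0)\ge(\alpha-CHk^{-4})\TV(y)\ge0 . \]
Moreover, $J(0)\ge c\,\alpha/H$. On the other hand, Lemma~\ref{lem:apriori}(c) and
$k\le C/\ell$ give $J^*\le\alpha\TV(\bar w)+C\ell^4\le C\alpha/\ell$. For small $c_1$, this
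is at most $J(0)/2$.
\end{proof}

\appendix
\section{Auxiliary Results}\label{sec:aux}
We use the following theorem of Stromquist and Woodall \cite{SW}. For $n$ finite nonatomic
positive Borel measures on a compact interval and $\theta\in[0,1]$, some union of at most
$n$ intervals carries exactly the fraction $\theta$ of each measure.

\begin{lemma}\label{lem:fraction}
Let $U$ be bounded and open, and let $y$ and $y+z$ belong to $\BVW(U)$. Let
$g_1,\dots,g_k\in L^1(U)$, $\theta\in[0,1]$, and $\rho>0$. There is a finite union $K$ of
polytopes such that $\int_{K\cap U}g_j=\theta\int_Ug_j$ for all $j$ and
\[
\TV_U(y+\chi_Kz)\le(1-\theta)\TV_U(y)+\theta\TV_U(y+z)
+\frac{2d\theta}\rho\|z\|_1+C_k\rho^{d-1},
\]
where $C_k$ depends only on $k$, $d$, and $\omega$.
\end{lemma}

\begin{proof}
All measures and integrals are restricted to $U$. By averaging over translations, we find a
grid of open cubes $T$ of side $\rho$ with three properties. Its faces are null sets for
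$|Dy|$ and $|D(y+z)|$; the traces of $z$ on the faces agree with $z$; and
$\sum_T\int_{\partial T}|z|\,d\Ha\le2d\|z\|_1/\rho$. Put
\[ b_T=|D(y+z)|(T)-|Dy|(T)+\int_{\partial T}|z|\,d\Ha . \]
Consider the polytope of all $(\kappa_T)$ with $0\le\kappa_T\le1$,
$\sum\kappa_Tb_T=\theta\sum b_T$, and $\sum\kappa_T\int_Tg_j=\theta\int g_j$ for all $j$. It
contains the constant $\theta$. So it has a vertex, and this vertex has at most $k+1$
fractional entries. We put all cubes with $\kappa_T=1$ into $K$.

The measures $|Dy|$ and $|D(y+z)|$ are finite and vanish on $\Ha$-null sets. They therefore
charge at most countably many hyperplanes. Choose a direction that is normal to none of
these. For a cube with fractional $\kappa_T$, restrict $|Dy|$, $|D(y+z)|$, and
$g_j^\pm\,dx$ to $T$, and project them onto this direction. The projections are nonatomic.
Hence at most $2k+2$ slabs of $T$ together carry the fraction $\kappa_T$ of each of these
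measures. We add these slabs to $K$.

The integral identities hold by construction. On a face between two cubes with integral
entries, $y+\chi_Kz$ jumps by at most $|z|$, and only if exactly one of the cubes lies in
$K$. By \eqref{eq:glue}, the faces and slabs of the fractional cubes contribute at most
$C_k\rho^{d-1}$. Thus
\[ \TV_U(y+\chi_Kz)-\TV_U(y)\le\sum_T\kappa_Tb_T+C_k\rho^{d-1}
=\theta\sum_Tb_T+C_k\rho^{d-1}. \qedhere \]
\end{proof}

The next lemma combines this with thresholding by the coarea formula, as in \cite{CEN}.

\begin{lemma}\label{lem:round}
Let a patch $Q$ be divided into cubes of side $r$, and let $z\in\BVC(Q\cap\Omega)$. There is
$\hat z\in\BVW(Q\cap\Omega)$ with
\[
\Lambda_Q(\hat z)\le\Lambda_Q(z)+CR^d/r,\qquad
D_Q(\hat z-z)\le Cr^4\int_{Q\cap\Omega}\dist(z,W).
\]
\end{lemma}

\begin{proof}
Let $U$ be the intersection of one open cube with $\Omega$, and define $\Lambda_U$ like
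$\Lambda_Q$. For $t\in(0,1)$, let
\[ z_t=w_1+\sum_{j=1}^{M-1}(w_{j+1}-w_j)\,\chi_{\{z>w_j+t(w_{j+1}-w_j)\}} . \]
These functions are $W$-valued. Pointwise, $\int_0^1z_t\,dt=z$ and
$\int_0^1|z_t-z|\,dt\le2\dist(z,W)$. The coarea formula gives
$\int_0^1\Lambda_U(z_t)\,dt\le\Lambda_U(z)$.

Consider the $d+1$ affine moments of $z_t$ on $U$, together with $\Lambda_U(z_t)$ and
$\int_U|z_t-z|$. By Carath\'eodory's theorem, the average of this vector over $t$ is a convex
combination of its values at $n\le d+4$ functions $y_1,\dots,y_n$ among the $z_t$, with
weights $\theta_j>0$.

Start with $\hat y_1=y_1$. For $j\ge2$, obtain
$\hat y_j=\hat y_{j-1}+\chi_K(y_j-\hat y_{j-1})$ from Lemma~\ref{lem:fraction} with $\rho=r$
and $\theta=\theta_j/(\theta_1+\dots+\theta_j)$. The functions to be matched are
$|y_j-z|-|\hat y_{j-1}-z|$ and the products of $y_j-\hat y_{j-1}$ with $\nabla F(\tilde w)$,
with $1$, and with the coordinates. Each step costs at most $Cr^{d-1}$ in addition to the
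convex combination. Hence $\hat y_n$ has the same affine moments on $U$ as $z$, and
\[ \Lambda_U(\hat y_n)\le\Lambda_U(z)+Cr^{d-1},\qquad
\int_U|\hat y_n-z|\le2\int_U\dist(z,W). \]
We glue these functions and apply \eqref{eq:glue} and Lemma~\ref{lem:bracket}(c).
\end{proof}

\begin{lemma}\label{lem:ball}
Let $T$ be a cube, let $0\le g\in L^1(T)$, and let $\zeta_0:T\to[0,1]$ be measurable. There is
a set $E=T\cap\{\tau|x|^2+\pi(x)<0\}$, with $\pi$ affine and $(\tau,\pi)\ne0$, such that
$\chi_Eg$ and $\zeta_0g$ have the same affine moments.
\end{lemma}

\begin{proof}
The vectors $\int_T\zeta g\,(1,x,|x|^2)\,dx$ with $0\le\zeta\le1$ form a compact convex subset
of $\R^{d+2}$. Among those whose first $d+1$ coordinates agree with the ones for $\zeta_0$,
choose one with minimal last coordinate, and let $\zeta$ generate it. This vector is not an
interior point, so it admits a supporting hyperplane. In other words, $\zeta$ minimizes
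$\int_T\zeta g\,(\tau|x|^2+\pi)$ over all $0\le\zeta\le1$, for some $(\tau,\pi)\ne0$. The zero set
of this polynomial is Lebesgue-null. Hence $\zeta g=\chi_Eg$ almost everywhere.
\end{proof}

\end{document}
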